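\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{declaration}{Declaration}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\De}{\mathbf{D}}
\newcommand{\Op}{\mathscr{O}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HPC}{\mathsf{HPC}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\NMLW}{\mathsf{NMLW}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\HOD}{\mathrm{HOD}}
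\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}

\title{Building Models of Determinacy from Below,\\ Past the Largest Suslin Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasum and Sargsyan gave an $L$-like construction which produces every model of $\AD^++\AD_\R+V=L(\ps(\R))$ below a hod mouse with a measurable limit of Woodin cardinals. We show that the same construction produces every such model below the Largest Suslin Axiom. Granting Hod Pair Capturing, it produces every such model below a nontame hod mouse.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Statement of the Result}

In \cite{KS}, Kasum and Sargsyan build models of determinacy from two oracles, countable sequences and club filters. They prove that their construction reaches all models of $\AD^++\AD_\R$ below a hod mouse with a measurable limit of Woodin cardinals, and they express the belief that it goes further. We confirm this belief.

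Here is the construction. Work in $\ZFC$ and write $\mu_S$ for the club filter on the set $[S]^\omega$ of countable subsets of $S$. A set $\Gamma\subseteq\ps(\R)$ is a \emph{closed pointclass} if $\ps(\R)\cap L(\R,\Gamma)=\Gamma$. For such a $\Gamma$ and an ordinal $\kappa$, let
\[
N(\Gamma,\kappa):=L(\Gamma^\omega,\kappa^\omega)[\mu_\Gamma,\mu_\kappa],
\qquad
\Op(\Gamma,\kappa):=\ps(\R)\cap N(\Gamma,\kappa).
\]
The pointclasses $\De_\alpha$ are defined by recursion:
\begin{itemize}
\item $\De_0=\ps(\R)\cap L(\R)$,
\item $\De_{\alpha+1}=\Op(\De_\alpha,\kappa)$ for the least $\kappa$ such that $\Op(\De_\alpha,\kappa)\neq\De_\alpha$,
\item $\De_\alpha=\ps(\R)\cap L(\bigcup_{\xi<\alpha}\De_\xi)$ for limit $\alpha$.
\end{itemize}
The recursion ends when there is no such $\kappa$, or when the next pointclass would not generate a model of $\AD^+$.

Our smallness hypothesis is the usual notion of tameness, applied to least branch hod mice.

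\begin{definition}\label{tame}
A hod premouse $P$ is \emph{tame} iff
\begin{enumerate}
\item[(a)] $P$ has no Woodin limit of Woodin cardinals, and
\item[(b)] whenever $E\in P$ is on the $P$-sequence and $\gamma$ is an inaccessible cardinal of $P$ with $\crit(E)\leq\gamma<\lh(E)$, the cardinal $\gamma$ is not Woodin in $P\|\lh(E)$.
\end{enumerate}
A hod pair is tame iff its premouse is.\footnote{We ask that $\gamma$ be a cardinal of $P$ because of Jensen indexing. Clause (a) is listed separately so that nothing depends on whether Woodinness is witnessed by extenders from the sequence.}
\end{definition}

A tame hod mouse may have many measurable limits of Woodin cardinals. It may also have a limit of Woodin cardinals which is strong up to a Woodin cardinal. This last configuration corresponds to the Largest Suslin Axiom $\LSA$, which says that $\AD^+$ holds, that there is a largest Suslin cardinal, and that this cardinal is on the Solovay sequence. As usual, $\HPC$ stands for Hod Pair Capturing.

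\begin{mainTheorem}
Let $\Mod$ be an inner model of $\AD^++\AD_\R$ containing all reals. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Mod\models\HPC+$``every least branch hod pair is tame'',
\item[(b)] there is no closed pointclass $\Lambda\subseteq\Mod$ with $L(\Lambda)\models\LSA$.
\end{enumerate}
Then $\ps(\R)\cap\Mod=\De_\alpha$ for some $\alpha$.
\end{mainTheorem}

The theorem of \cite{KS} draws this conclusion from $\NMLW$, the statement that no hod pair has a measurable limit of Woodin cardinals. That hypothesis is a special case of (a). It implies $\HPC$ by \cite[Section 2]{KS}, and any failure of tameness gives a measurable limit of Woodin cardinals by reflection. One new pointclass reached by our theorem is that of the Suslin co-Suslin sets of the minimal model of $\LSA$.

We prove the Main Theorem by describing the places where the construction can get stuck. Call a closed pointclass $\Gamma\subsetneq\ps(\R)\cap\Mod$ \emph{terminal in $\Mod$} if $\Op(\Gamma,\kappa)=\Gamma$ for all $\kappa<\Theta^\Mod$. Write $\Delta_\beta$ for the collection of sets of Wadge rank less than $\beta$.

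\begin{theorem}\label{terminal}
Let $\Mod$ be an inner model containing all reals and satisfying $\AD^++\AD_\R+\HPC+$``no hod pair has a superstrong cardinal''. Let $\Gamma$ be terminal in $\Mod$. Then $L(\Gamma)$ satisfies $\AD_\R$ and the following statements:
\begin{enumerate}
\item[(a)] there is a hod pair which is not tame,
\item[(b)] the members $\theta_{\alpha+1}$ of the Solovay sequence such that $L(\Delta_{\theta_{\alpha+1}})\models\LSA$ are cofinal in $\Theta$.
\end{enumerate}
\end{theorem}

This also raises the lower bound of \cite{KS} for determinacy beyond the Chang-plus model $\CM^+:=L(\Ord^\omega)[(\mu_{\alpha^\omega}:\alpha\in\Ord)]$.

\begin{corollary}\label{chang}
Let $\Mod$ be an inner model of $\AD^++\AD_\R$ such that $\ps(\R)\cap\CM^+\subsetneq\ps(\R)\cap\Mod$. Then $\Mod$ has an inner model of $\LSA$ containing all reals. If $\Mod\models\HPC$, then $\Mod$ contains a hod pair which is not tame.
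\end{corollary}

\subsection{Outline of the Proof}

Let $\Gamma$ be terminal in $\Mod$ and let $\theta:=\Theta^{L(\Gamma)}$. As in \cite{KS}, we first see that $\cof(\theta)>\omega$ and that $L(\Gamma)\models\AD_\R$, and we fix a least hod pair $(K,\Psi)$ outside of $\Gamma$. Kasum and Sargsyan go on to rebuild the direct limit $K_\infty$ of this pair, and then the non-dropping part of $\Psi$, inside some $N(\Gamma,\kappa)$. Both steps use that $\theta$ is the largest cardinal of $K_\infty$, which can fail without $\NMLW$. We rebuild neither object.

Section \ref{sec:club} shows that functions from $[\theta]^\omega$ to $\omega_1$ are bounded almost everywhere by order type functions. In Section \ref{sec:amenable} we deduce that some $N:=N(\Gamma,\lambda)$ contains every countable sequence of subsets of $\theta$ which lie in $\Mod$ and are amenable to $\HOD^{L(\Gamma)}$. No fine structure is needed for this. In particular, $N$ contains a set $p$ coding the restrictions to $\theta$ of the functions in the range of the direct limit map $K\to K_\infty$.

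Let $\eta$ be the supremum of the lengths of the prewellorderings which are ordinal definable from $p$ in $N$. It is a cutpoint Woodin cardinal of $K_\infty$, and it remains Woodin in $\HOD^N_p$. Hence there are many inaccessible $\gamma<\eta$ closed under the functions coded by $p$. In Section \ref{sec:hulls} we show that each such $\gamma$ yields a hull which is mouse equivalent to $K$ and in which the preimage of $\gamma$ is Woodin. It follows that $\gamma$ stays Woodin in the hierarchy of $K_\infty$ until an extender overlaps it. This is a failure of tameness. Section \ref{sec:synthesis} assembles the proof.

\subsection{History}

Constructions of this kind start with Woodin, who reached the minimal model of $\AD_\R+\DC$, and Steel \cite[Section 3]{StLong}. The strongest earlier result known to us is that of \cite{KS}. From that paper we take the construction, the reduction to $\AD_\R$ pointclasses, and the fullness theorem for generators (Theorem \ref{fullness}). The theory of mouse pairs and the HOD analysis are due to Steel \cite{StBook,StSuslin}.

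Countable sets cofinal in a lower part extension of $\HOD$ are familiar from the condensing sets of the core model induction \cite{ST}. The closest work to Theorem \ref{terminal}(b) is that of Koschat, M\"uller and Sargsyan \cite{KMS}. From two supercompact cardinals and a proper class of regular limits of Woodin cardinals, they find cofinally many $\LSA$ pointclasses among the universally Baire sets. Their pointclasses, like ours, consist of the sets definable in a Chang-type model from a suitable countable sequence. Their argument is coarse and uses large cardinal embeddings, while ours uses hod pairs in a larger determinacy model.

The games of Section \ref{sec:club} are of the kind introduced by Solovay \cite{So}, and the rank argument there is that of Kunen and Martin. Recovering a set from its countable traces is the idea behind Martin's envelope of a pointclass; see \cite[Section 3]{JSS}.

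\subsection{Future Prospects}

One would like to weaken tameness in the Main Theorem to ``no hod pair has a Woodin limit of Woodin cardinals''. This is about as far as one can hope to go. Such a pair gives determinacy in the Chang model \cite{GS}, and Steel has obtained determinacy in $\CM^+$ from a hod pair with a measurable Woodin cardinal (see \cite[Section 1]{GMS}). We have neither proved nor refuted this stronger statement. Our parameter $p$ sees $K_\infty$ only through its subsets of $\theta$, and we do not know how to recover the higher part of $K_\infty$ from the oracles. We also leave open the problem, raised in \cite{KS}, of constructing all models of $\AD^++\neg\AD_\R$.

\subsection{Some Technical Remarks}

Inner models satisfy $\ZF$ and contain all reals. For a closed pointclass $\Gamma$ we write $\Theta_\Gamma$ for $\Theta^{L(\Gamma)}$. We use the following facts about $\AD^+$ freely; see \cite{La}. The axiom $\AD^+$ passes to inner models. Under $\AD^+$, the axiom $\AD_\R$ is equivalent to Uniformization and to every set of reals being Suslin. If $\beta$ is a limit ordinal, then $L(\Delta_{\theta_\beta})\models\AD_\R$.

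The filter $\mu_S$ is always the club filter of the ambient $\ZFC$ universe. We avoid the quasi-club filter of \cite[Section 3]{KS}. The proof given there that it is an ultrafilter uses the quasi-determinacy of all games on $S$, and this fails for $S=\omega_1$.\footnote{Let I play a countable ordinal and require II to spell out a real coding it. Player I cannot have a winning quasi-strategy, and one for II would give an $\omega_1$-sequence of distinct reals.} None of the results that we quote from \cite{KS} depends on that point.

\section{HOD Mice and HOD Analysis}

``Premouse'' and ``mouse pair'' refer to the least branch hod hierarchy of \cite{StBook}, and strategies act on countable stacks. For a premouse $P$ of degree $k$, we put $\rho^-(P):=\rho_k(P)$. The premouse $P$ is \emph{strongly stable} if the $r\Sigma_k$-cofinality of $\rho_k(P)$ is not measurable in $P$. This always holds if $k=0$. It passes to non-dropping iterates, and it makes iteration maps cofinal in $\rho^-$.

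The level $P|\xi$ is taken with degree $0$, and $P\|\xi$ is its passive version. We write $\sigma^*\Phi$ for the pullback of a strategy $\Phi$, and $\pi_{(P,\Sigma),\infty}$ for the map from $P$ to the direct limit $\M_\infty(P,\Sigma)$ of all countable non-dropping iterates. An ordinal $\gamma$ is a \emph{clean cutpoint} of $P$ if no extender $E$ on the $P$-sequence, the last one included, satisfies $\crit(E)\leq\gamma<\lh(E)$.

\begin{theorem}[\cite{StBook,SS,StSuslin}]\label{pairs}
Assume $\AD^+$.
\begin{enumerate}
\item[(a)] If $(Q,\Phi)$ is a mouse pair and $\sigma:P\to Q$ is an elementary map of premice, then $(P,\sigma^*\Phi)$ is a mouse pair. If $i$ is an iteration map from $(P,\Sigma)$ to $(Q,\Phi)$, then $i^*\Phi=\Sigma$.
\item[(b)] The mouse order $\leq^*$ prewellorders the strongly stable pairs. Among these pairs, $(P,\sigma^*\Phi)\leq^*(Q,\Phi)$ for $\sigma$ as in (a), and a proper initial segment of a pair is strictly below it.
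\item[(c)] Two strongly stable pairs are equivalent iff they have a common non-dropping iterate. Consequently, $\M_\infty(P,\Sigma)$ depends only on the equivalence class of $(P,\Sigma)$, and it belongs to $\HOD\cap V_\Theta$.
\item[(d)] (Dodd--Jensen) If $i$ is an iteration map from $(P,\Sigma)$ to $(Q,\Phi)$ and $\sigma:P\to Q$ is elementary with $\sigma^*\Phi=\Sigma$, then $i(\xi)\leq\sigma(\xi)$ for all ordinals $\xi\in P$.
\item[(e)] (Full normalization) Every non-dropping iterate of a strongly stable pair is reached by a single normal tree.
\item[(f)] (Internal lift consistency) For a pair $(P,\Sigma)$, a stack on $R\unlhd P$ is by $\Sigma_R$ iff its lift to $P$ is by $\Sigma$.
\end{enumerate}
\end{theorem}

The next lemma is standard; it is used throughout \cite{JSS} and \cite[Section 4]{KS}.

\begin{lemma}\label{cutpoint}
Assume $\AD^+$. Let $(P,\Sigma)$ be strongly stable, let $\gamma<\rho^-(P)$ be a regular cardinal and a clean cutpoint of $P$, and let $j:=\pi_{(P,\Sigma),\infty}$. Then $j(\gamma)=\sup j[\gamma]$ and
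\[
\M_\infty((P,\Sigma)|\gamma)=\M_\infty(P,\Sigma)|j(\gamma).
\]
\end{lemma}
\begin{proof}
Since $\gamma$ is regular and below $\rho^-(P)$, a stack on $P|\gamma$ lifts to a stack on $P$ with the same extenders, whose non-dropping branch embeddings are continuous at $\gamma$. By Theorem \ref{pairs}(f), lifting respects the strategies. Conversely, every non-dropping iterate of $(P,\Sigma)$ is reached by a normal tree. As $\gamma$ is a clean cutpoint, this tree is such a lift followed by a tree with all critical points above the image of $\gamma$. The second part changes neither the premouse nor the strategy below that image. So the two directed systems agree below the images of $\gamma$.
\end{proof}

Recall that $\HPC$ says that the strategies of mouse pairs are Wadge cofinal in the Suslin co-Suslin sets. The pairs may be taken to be strongly stable \cite[Section 2]{KS}.

\begin{theorem}[Steel \cite{StSuslin}; see also {\cite[Section 2]{KS}}]\label{hod}
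Assume $\AD^++\AD_\R+\HPC+V=L(\ps(\R))$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is closed and $L(\Gamma)\models\AD_\R$, then $L(\Gamma)\models\HPC$.
\item[(b)] $\HOD\cap V_\Theta$ is the universe of a premouse $\hh$.
\item[(c)] The Woodin cardinals of $\hh$ which are clean cutpoints are exactly $\theta_0$ and the ordinals $\theta_{\alpha+1}$.
\item[(d)] For $\eta=\theta_{\alpha+1}$, the largest Suslin cardinal of $L(\Delta_\eta)$ is the least $\kappa$ such that the extenders of $\hh|\eta$ with critical point $\kappa$ have indices cofinal in $\eta$.
\end{enumerate}
\end{theorem}

The last quoted theorem is needed only to remove $\HPC$ from the hypotheses below $\LSA$.

\begin{theorem}\label{belowLSA}
Assume $\AD^++V=L(\ps(\R))$ and that no closed pointclass generates a model of $\LSA$. Then $\HPC$ holds, and no mouse pair has a superstrong cardinal.
\end{theorem}
\begin{proof}
Mouse Capturing holds under this hypothesis by \cite[Theorem 10.2.1]{ST}. It implies $\HPC$ by results of Steel, as explained in \cite[Section 2]{KS}. A pair with a superstrong cardinal has an initial segment satisfying $\ZFC+$``there is a Woodin limit of Woodin cardinals with infinitely many Woodin cardinals above it''. By a theorem of Steel \cite{StLSA,StSuslin}, such a pair yields a pointclass $\Lambda$ with $L(\R,\Lambda)\models\LSA$.
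\end{proof}

\section{Club Filter}\label{sec:club}

\begin{declaration}
In this section and the next, $V\models\ZFC$ and $\Mod$ is an inner model of $\AD^++\AD_\R$.
\end{declaration}

We will use that if $Z$ ranges over a club of countable elementary substructures of a large $H_\chi$, then the sets $Z\cap S$ contain a club of $[S]^\omega$.

\begin{lemma}[Solovay]\label{ultra}
Suppose that $\Mod$ contains a surjection $\varphi:\R\to S$. Then $S^\omega\in\Mod$, every $A\subseteq[S]^\omega$ in $\Mod$ contains or is disjoint from a club, and $\mu_S\cap\Mod\in\Mod$.
\end{lemma}
\begin{proof}
Each member of $S^\omega$ is coded, via $\varphi$, by a real. Given $A$, let two players alternately choose reals $x_0,x_1,\dots$, with II winning iff $\{\varphi(x_n):n<\omega\}\in A$. One of them has a winning strategy $\tau\in\Mod$. If $Z\prec H_\chi$ is countable and contains $\tau$ and $\varphi$, the opponent can enumerate $Z\cap\R$, and the play then produces the set $Z\cap S$. So $A\in\mu_S$ if II wins, and $[S]^\omega\setminus A\in\mu_S$ if I wins. This also defines $\mu_S\cap\Mod$ in $\Mod$.
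\end{proof}

\begin{corollary}\label{inside}
Let $\Gamma\subsetneq\ps(\R)\cap\Mod$ be closed and let $\kappa<\Theta^\Mod$. Then $N(\Gamma,\kappa)\subseteq\Mod$ and $N(\Gamma,\kappa)\models\AD^++\DC$.
\end{corollary}
\begin{proof}
Being a proper Wadge initial segment, $\Gamma$ is a surjective image of $\R$ in $\Mod$. Lemma \ref{ultra} gives the inclusion, and $\AD^+$ follows. Every nonempty set in $N(\Gamma,\kappa)$ is there a surjective image of $\beta\times D$ for some ordinal $\beta$, where $D:=\Gamma^\omega\times(\kappa+1)^\omega$. To build a chain through a relation, choose the coordinates from $D$ in $V$, and at each step take the least suitable ordinal. The chain is in $N(\Gamma,\kappa)$ because $D^\omega\subseteq N(\Gamma,\kappa)$.
\end{proof}

\begin{proposition}[after \cite{KS}]\label{easy}
If $\Gamma$ is terminal in $\Mod$, then $\cof(\Theta_\Gamma)>\omega$ and $L(\Gamma)\models\AD_\R$.
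\end{proposition}
\begin{proof}
The join of a Wadge cofinal $\omega$-sequence from $\Gamma$ would belong to $\Op(\Gamma,0)\setminus\Gamma$, so there is no such sequence. By Lemma \ref{ultra} and Corollary \ref{inside}, the model $N(\Gamma,0)$ satisfies $\AD^++\DC+$``there is a normal fine ultrafilter on $[\ps(\R)]^\omega$''. This theory implies $\AD_\R$ (\cite{IT}; see \cite[Section 3]{KS}). Finally, $N(\Gamma,0)$ and $L(\Gamma)$ have the same sets of reals.
\end{proof}

\begin{lemma}\label{bound}
Let $\omega\leq\theta<\Theta^\Mod$ and let $F:[\theta]^\omega\to\omega_1$ belong to $\Mod$. Then there is $\lambda\in[\theta,\Theta^\Mod)$ such that $F(Y\cap\theta)\leq\otp(Y)$ for club many $Y\in[\lambda]^\omega$.
\end{lemma}
\begin{proof}
\leavevmode
\begin{enumerate}
\item Fix a surjection $\varphi:\R\to\theta$ in $\Mod$ and consider the following game. In round $n$, Player I plays a real $x_{2n}$, and Player II plays a real $x_{2n+1}$ and a bit $e_n$. The bits code a binary relation $<_e$ on $\omega$. Player II wins iff $<_e$ is a wellorder of $\omega$ of length at least $F(\{\varphi(x_n):n<\omega\})$.

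\item Player I has no winning strategy. Given a strategy for I, take a countable $a\subseteq\R$ containing all its responses to finite sequences from $a\times2$. Player II defeats it by enumerating $a$ while coding a wellorder of length $\omega+F(\varphi[a])$. So II has a winning strategy $\tau\in\Mod$.

\item Let $T$ be the set of finite positions consistent with $\tau$. On $T\times\omega$, put $(t,n)\sqsubset(s,m)$ iff $t$ properly extends $s$ and the bits played in $t$ declare that $n<_em$. An infinite descending chain would give a play by $\tau$ in which $<_e$ is illfounded. So $\sqsubset$ has a rank function $r\in\Mod$. Since $T\times\omega$ is coded by a set of reals, the range of $r$ is contained in some $\lambda\in[\theta,\Theta^\Mod)$.

\item Let $Z\prec H_\chi$ be countable with $\varphi,\tau,r\in Z$. Let I enumerate $Z\cap\R$ against $\tau$, and let $s_0,s_1,\dots$ be the resulting positions. They all belong to $Z$. Hence the set of reals played is $Z\cap\R$, and $<_e$ has length at least $F(Z\cap\theta)$.

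\item Put $h(n):=\min_k r(s_k,n)\in Z\cap\lambda$. Suppose that $n<_em$. Choose $k$ with $h(m)=r(s_k,m)$, and then $l>k$ such that $s_l$ declares $n<_em$. We get $h(n)\leq r(s_l,n)<h(m)$. Thus $h$ is order preserving, and $F(Z\cap\theta)\leq\otp(Z\cap\lambda)$.\qedhere
\end{enumerate}
\end{proof}

\section{Adding Amenable Sets}\label{sec:amenable}

\begin{declaration}
Let $\Gamma\subsetneq\ps(\R)\cap\Mod$ be closed, let $\theta:=\Theta_\Gamma$, and suppose that $\cof(\theta)>\omega$.
\end{declaration}

\begin{definition}
A set $A\subseteq\theta$ is \emph{amenable} iff $A\in\Mod$ and $A\cap\beta\in\HOD^{L(\Gamma)}$ for all $\beta<\theta$.
\end{definition}

The point of the next theorem is that the club filter recovers an amenable set from a single ordinal.

\begin{theorem}\label{amenable}
There is $\lambda<\Theta^\Mod$ such that every $\omega$-sequence of amenable sets belongs to $N(\Gamma,\lambda)$.
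\end{theorem}
\begin{proof}
\leavevmode
\begin{enumerate}
\item For $X\in[\theta]^\omega$, consider the sets $B\cap X$ with $B\in\ps(\theta)\cap\HOD^{L(\Gamma)}$. Order them by their least witnesses $B$ in the canonical wellorder of $\HOD^{L(\Gamma)}$. Let $(b(X,\iota):\iota<F(X))$ be the resulting enumeration without repetitions.

\item The functions $b$ and $F$ belong to every inner model containing $\Gamma$ and $\theta^\omega$. As $\Mod$ has no $\omega_1$-sequence of distinct subsets of a countable set, $F(X)<\omega_1$ for all $X$. Let $\lambda$ be given by Lemma \ref{bound} and let $N:=N(\Gamma,\lambda)$.

\item For $\beta<\lambda$, define
\[
B_\beta:=\bigl\{\xi<\theta:\{Y\in[\lambda]^\omega:\xi\in b(Y\cap\theta,\otp(Y\cap\beta))\}\in\mu_\lambda\bigr\},
\]
reading undefined values of $b$ as empty. The sequence $(B_\beta:\beta<\lambda)$ belongs to $N$. Since $\lambda^\omega\subseteq N$, it suffices to show that each amenable set $A$ occurs in it.

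\item Every $X\in[\theta]^\omega$ is bounded in $\theta$. So $A\cap X=b(X,g(X))$ for a unique $g(X)<F(X)$, and the function $g$ belongs to $\Mod$.

\item For club many $Y\in[\lambda]^\omega$ we have $g(Y\cap\theta)<\otp(Y)$, and so $g(Y\cap\theta)=\otp(Y\cap\beta)$ for some $\beta\in Y$. By pressing down, a single $\beta$ works for stationarily many $Y$. The set of $Y$ for which this $\beta$ works belongs to $\Mod$, so it contains a club by Lemma \ref{ultra}.

\item Thus $b(Y\cap\theta,\otp(Y\cap\beta))=A\cap Y$ for club many $Y$. Each $\xi<\theta$ belongs to club many $Y$, so $A=B_\beta$.\qedhere
\end{enumerate}
\end{proof}

We will use such a sequence as the parameter in the following lemma.

\begin{lemma}\label{eta}
Let $N$ be an inner model of $\AD^++\AD_\R+\DC$ with $\ps(\R)\cap N=\Gamma$, and let $p\in N$ be a set of ordinals. Let $\Lambda$ consist of the sets of reals which are ordinal definable in $N$ from $p$ and a real. Then $\Lambda=\Delta_\eta$ for some $\eta<\theta$, and
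\begin{enumerate}
\item[(a)] $\eta=\theta_\beta^{L(\Gamma)}$ for some $\beta$ which is not a limit ordinal,
\item[(b)] $\eta$ is a Woodin cardinal of $\HOD_p^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\leavevmode
\begin{enumerate}
\item $\Lambda$ is the powerset of the reals of $\HOD^N_{\R\cup\{p\}}$. So it is closed, and $\Lambda=\Delta_\eta$ for $\eta:=\Theta_\Lambda$.

\item Real parameters can be absorbed into the domain of a surjection. So $\eta$ is the supremum $\Theta_p$ of the ordinals onto which $\R$ is mapped by an $\OD_p$ function, computed in $N$. Woodin proved in $\ZF+\DC+\AD$ that $\Theta_p$ is Woodin in $\HOD_p$ for every $p$ \cite[Section 5]{KW}. This gives (b).

\item The relation $\{(x,y):y\notin\OD^N_{p,x}\}$ is in $\Lambda$, and all its sections are nonempty. No function $g\in\Lambda$ uniformizes it: if $g$ is $\OD^N_{p,x}$, then so is $g(x)$. Hence $L(\Lambda)\models\neg\AD_\R$, and in particular $\eta<\theta$.

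\item The model $L(\Gamma)$ is definable in $N$. So every set of reals which is ordinal definable in $L(\Gamma)$ from a member of $\Lambda$ belongs to $\Lambda$. For the Solovay sequence of $L(\Gamma)$, this shows that $\theta_0\leq\eta$, and that $\theta_\beta<\eta$ implies $\theta_{\beta+1}\leq\eta$. Therefore $\eta=\theta_\beta$ for some $\beta$. By the previous step, $\beta$ is not a limit.\qedhere
\end{enumerate}
\end{proof}

\section{Hulls of a Generator}\label{sec:hulls}

\begin{declaration}
In this section we suppose that
\begin{enumerate}
\item[(i)] $\AD^++\AD_\R+\HPC+V=L(\ps(\R))$ holds,
\item[(ii)] no mouse pair has a superstrong cardinal,
\item[(iii)] $\Gamma$ is closed, $L(\Gamma)\models\AD_\R$, and $\theta:=\Theta_\Gamma$ satisfies $\omega<\cof(\theta)\leq\theta<\Theta$,
\item[(iv)] $(K,\Psi)$ is a \emph{generator} for $\Gamma$, that is, a $\leq^*$-least strongly stable pair whose strategy is not in $\Gamma$.
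\end{enumerate}
\end{declaration}

Generators exist by (i). We put $K_\infty:=\M_\infty(K,\Psi)$ and $\pi:=\pi_{(K,\Psi),\infty}$. The premouse $\hh$ and the Solovay sequence are those of $L(\Gamma)$.

\begin{theorem}[Kasum--Sargsyan]\label{fullness}
We have $\hh\unlhd K_\infty$ and $\theta\leq\rho^-(K_\infty)$. Each $\theta_{\alpha+1}$ is a clean cutpoint of $K_\infty$.\footnote{This is the first corollary of \cite[Section 4]{KS}, and the last assertion is established in its proof. It is proved there under the present assumptions, before $\NMLW$ is imposed.}
\end{theorem}

By the Coding Lemma, $\theta$ is a cardinal. So by acceptability, $\hh$ and $K_\infty$ have the same bounded subsets of $\theta$.

\begin{definition}
Let $\ff$ be the countable set of all functions belonging to $K\|\rho^-(K)$. For $\gamma<\eta<\theta$, we say that $\gamma$ is \emph{$\eta$-closed} iff $\gamma$ is inaccessible in $\hh$ and for all $f\in\ff$ and $u\in\gamma^{<\omega}$, if $\pi(f)(u,\eta)$ is an ordinal below $\eta$, then it is below $\gamma$.
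\end{definition}

\begin{proposition}\label{hull}
Suppose that
\begin{enumerate}
\item[(i)] $\eta=\theta_{\alpha+1}$ and $\gamma$ is $\eta$-closed,
\item[(ii)] $(Q,\Phi)$ is a non-dropping iterate of $(K,\Psi)$,
\item[(iii)] $\pi_Q:=\pi_{(Q,\Phi),\infty}$ maps $\bar\gamma$ to $\gamma$ and $\bar\eta$ to $\eta$.
\end{enumerate}
Then $\M_\infty((Q,\Phi)|\bar\gamma)=\hh|\zeta$ for some $\zeta\leq\gamma$ which is a Woodin cardinal and a clean cutpoint of $\hh$.
\end{proposition}
\begin{proof}
\leavevmode
\begin{enumerate}
\item Let $i:K\to Q$ be the iteration map and let $k$ be the degree of $K$. Let $K^k$ and $Q^k$ be the $k$-th reducts. They are amenable structures with universes $K\|\rho^-(K)$ and $Q\|\rho^-(Q)$, and $i$ restricts to a cofinal $\Sigma_1$-elementary map between them. By Theorems \ref{hod}(c) and \ref{fullness}, $\bar\eta$ is below $\rho^-(Q)$, and it is a Woodin cardinal and a clean cutpoint of $Q$.

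\item Let $Y$ be the set of all values $i(f)(u,\bar\eta)$ with $f\in\ff$ and $u\in\bar\gamma^{<\omega}$. Constant functions and projections show that $i[K^k]\cup\bar\gamma\cup\{\bar\eta\}\subseteq Y$. By the argument of \L o\'s's theorem, $Y$ is a $\Sigma_0$-elementary substructure of $Q^k$. It is cofinal, so it is $\Sigma_1$-elementary.

\item We have $Y\cap\bar\eta=\bar\gamma$. Indeed, let $\xi=i(f)(u,\bar\eta)<\bar\eta$ with $u\in\bar\gamma^{<\omega}$. Then $\pi_Q(\xi)=\pi(f)(\pi_Q(u),\eta)<\eta$ and $\pi_Q(u)\in\gamma^{<\omega}$. Since $\gamma$ is $\eta$-closed, $\pi_Q(\xi)<\gamma$, so $\xi<\bar\gamma$.

\item Collapse $Y$ and apply the downward extension of embeddings. This gives a premouse $P$ of degree $k$ and elementary maps $j:K\to P$ and $\sigma:P\to Q$ such that
\[
\sigma\circ j=i,\qquad \crit(\sigma)=\bar\gamma,\qquad \sigma(\bar\gamma)=\bar\eta.
\]
Here $P$ is the $k$-ultrapower of $K$ by the extender derived from $i$ with generators in $\bar\gamma\cup\{\bar\eta\}$. Both maps are cofinal on the reducts, and $P$ inherits strong stability from $K$. By elementarity, $\bar\gamma$ is below $\rho^-(P)$, and it is a Woodin cardinal and a clean cutpoint of $P$.

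\item Let $\Sigma:=\sigma^*\Phi$. By Theorem \ref{pairs}(a), $(P,\Sigma)$ is a mouse pair and $j^*\Sigma=i^*\Phi=\Psi$. Hence
\[
(K,\Psi)\leq^*(P,\Sigma)\leq^*(Q,\Phi)\equiv^*(K,\Psi).
\]
It follows that $\M_\infty(P,\Sigma)=K_\infty$.

\item Put $\pi_P:=\pi_{(P,\Sigma),\infty}$ and $\zeta:=\pi_P(\bar\gamma)$. Then $\zeta$ is a Woodin cardinal and a clean cutpoint of $K_\infty$. By Lemma \ref{cutpoint},
\[
\M_\infty((P,\Sigma)|\bar\gamma)=K_\infty|\zeta
\quad\text{and}\quad
\zeta=\sup\pi_P[\bar\gamma].
\]

\item Apply Dodd--Jensen at a common iterate of $(P,\Sigma)$ and $(Q,\Phi)$. For $\xi<\bar\gamma$ it gives $\pi_P(\xi)\leq\pi_Q(\sigma(\xi))=\pi_Q(\xi)<\gamma$. So $\zeta\leq\gamma$, and we may replace $K_\infty$ by $\hh$ in the previous step.

\item It remains to check that $(P,\Sigma)|\bar\gamma=(Q,\Phi)|\bar\gamma$. The premice agree because $\crit(\sigma)=\bar\gamma$. The strategy $\Sigma_{P|\bar\gamma}$ is the pullback of $\Phi_{Q|\bar\eta}$ along the inclusion of $Q|\bar\gamma$ in $Q|\bar\eta$. Copying a stack along this inclusion is the same as lifting it to $Q|\bar\eta$. So the pullback is $\Phi_{Q|\bar\gamma}$, by Theorem \ref{pairs}(f).\qedhere
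\end{enumerate}
\end{proof}

We deduce that the Woodinness of an $\eta$-closed ordinal cannot be destroyed before an extender overlaps it.

\begin{proposition}\label{woodin}
Suppose that $\eta=\theta_{\alpha+1}$, that $\gamma$ is $\eta$-closed, and that $\gamma<\iota<\eta$. If $\gamma$ is a clean cutpoint of $\hh|\iota$, then $\gamma$ is Woodin in $\hh|\iota$.
\end{proposition}
\begin{proof}
\leavevmode
\begin{enumerate}
\item Suppose otherwise. Choose $(Q,\Phi)$ as in Proposition \ref{hull} so that also $\iota=\pi_Q(\bar\iota)$ for some $\bar\iota$. Let $\zeta$ be given by that proposition and let $R:=Q|\bar\iota$. In $R$, the ordinal $\bar\gamma$ is inaccessible, is a clean cutpoint, and is not Woodin.

\item Since $R$ has degree $0$, it is strongly stable. We have $(R,\Phi_R)<^*(K,\Psi)$, so $\Phi_R\in\Gamma$. By Theorem \ref{pairs}(c) applied in $L(\Gamma)$, the premouse $S:=\M_\infty(R,\Phi_R)$ is an element of $\hh$.

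\item By Lemma \ref{cutpoint} applied to $R$, the direct limit map of $R$ sends $\bar\gamma$ to $\zeta$, and
\[
S|\zeta=\M_\infty((Q,\Phi)|\bar\gamma)=\hh|\zeta.
\]
As $\zeta$ is inaccessible in both premice, $V_\zeta^S=V_\zeta^\hh$.

\item By elementarity, some $A\subseteq\zeta$ witnesses in $S$ that $\zeta$ is not Woodin. Since $S\in\hh$ and $V_\zeta^S=V_\zeta^\hh$, the same set witnesses this in $\hh$. That contradicts Proposition \ref{hull}.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{nontame}
Suppose that $\eta=\theta_{\alpha+1}$ is a limit of $\eta$-closed ordinals. Then $L(\Gamma)$ contains a mouse pair which is not tame.
\end{corollary}
\begin{proof}
It suffices to show that $\hh|\theta_{\alpha+2}$ is not tame. Its preimage in a suitable iterate of $K$ is then a proper initial segment which is not tame, and whose strategy is in $\Gamma$.

If $\eta$ is a limit of Woodin cardinals of $\hh$, then clause (a) of Definition \ref{tame} fails. Otherwise, fix an $\eta$-closed $\gamma$ which is not Woodin in $\hh$. It is not Woodin in $\hh|\iota$ for some $\iota\in(\gamma,\eta)$. By Proposition \ref{woodin}, there is an extender $E$ on the $\hh$-sequence with $\crit(E)\leq\gamma<\lh(E)<\eta$. Take the one of least index. By the same proposition, $\gamma$ is Woodin in $\hh|\iota$ for all $\iota\in(\gamma,\lh(E))$, and hence in $\hh\|\lh(E)$. So clause (b) fails.
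\end{proof}

\begin{corollary}\label{lsa}
Suppose that $\eta=\theta_{\alpha+1}$ is a limit of $\eta$-closed ordinals. Then $L(\Delta_\eta)\models\LSA$.
\end{corollary}
\begin{proof}
\leavevmode
\begin{enumerate}
\item The pointclass $\Delta_{\theta_\alpha}$ is closed under ordinal definability in $L(\Gamma)$, and hence in $L(\Delta_\eta)$. So $\theta_\alpha$ is on the Solovay sequence of $L(\Delta_\eta)$. Let $\kappa$ be the largest Suslin cardinal of $L(\Delta_\eta)$. By Theorem \ref{hod}(c) and (d), $\theta_\alpha\leq\kappa$. Suppose towards a contradiction that $\theta_\alpha<\kappa$.

\item Let $\nu$ be the supremum of $\theta_\alpha$ and the indices of the extenders of $\hh$ with critical point $\theta_\alpha$. By Theorem \ref{hod}(c) and (d), $\nu<\eta$. Put $\xi:=(\nu^+)^\hh$.

\item The ordinal $\xi$ is a clean cutpoint of $\hh$. For suppose that $E$ is on the sequence and $\crit(E)\leq\xi<\lh(E)$. Then $\mu:=\crit(E)$ satisfies $\theta_\alpha<\mu\leq\nu<\xi\leq i_E(\mu)$. For each $\beta<\mu$, coherence shows that the ultrapower by $E$ has an extender with critical point $\theta_\alpha$ indexed between $\beta$ and $i_E(\mu)$. By elementarity, such indices are cofinal in $\mu$, and hence in $i_E(\mu)$. By coherence again, this contradicts the definition of $\nu$.

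\item Since $\eta$ is a clean cutpoint of $K_\infty$, so is $\xi$. Fix an $\eta$-closed $\gamma>\xi$. Choose $(Q,\Phi)$ as in Proposition \ref{hull} so that also $\xi=\pi_Q(\bar\xi)$ for some $\bar\xi$, and let $\zeta$ be given by that proposition.

\item By Lemma \ref{cutpoint} applied to $Q$, the height of $\M_\infty((Q,\Phi)|\bar\xi)$ is $\xi$. By the same lemma applied to $Q|\bar\gamma$, this height is less than $\zeta$. So $\zeta$ is a Woodin cardinal and a clean cutpoint of $\hh$ lying strictly between $\theta_\alpha$ and $\theta_{\alpha+1}$. This contradicts Theorem \ref{hod}(c).\qedhere
\end{enumerate}
\end{proof}

\section{Synthesis}\label{sec:synthesis}

\begin{declaration}
We return to $V\models\ZFC$ and an inner model $\Mod$ of $\AD^++\AD_\R$. Our hypotheses and conclusions depend only on $\ps(\R)\cap\Mod$, so we assume that $\Mod\models V=L(\ps(\R))$.
\end{declaration}

\begin{proof}[Proof of Theorem \ref{terminal}]
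\leavevmode
\begin{enumerate}
\item Let $\theta:=\Theta_\Gamma$. By Proposition \ref{easy}, $L(\Gamma)\models\AD_\R$ and $\cof(\theta)>\omega$. So Section \ref{sec:hulls} applies in $\Mod$, and we adopt its notation. Fix $\beta\in[\theta_0,\theta)$. By Corollaries \ref{nontame} and \ref{lsa}, it suffices to find $\eta=\theta_{\alpha+1}>\beta$ which is a limit of $\eta$-closed ordinals.

\item For $f\in\ff$, let
\[
A_f:=\{(u,\xi,\xi')\in\theta^{<\omega}\times\theta\times\theta:\pi(f)(u,\xi)=\xi'\},
\]
regarded as a subset of $\theta$ by G\"odel coding. Its bounded initial segments belong to $K_\infty$, and therefore to $\hh$. So $A_f$ is amenable.

\item Enumerate $\ff$ as $(f_n:n<\omega)$. By Theorem \ref{amenable}, the sequence $(A_{f_n}:n<\omega)$ belongs to $N:=N(\Gamma,\lambda)$ for some $\lambda<\Theta^\Mod$. Since $\Gamma$ is terminal, $\ps(\R)\cap N=\Gamma$. Together with Corollary \ref{inside}, this shows that $N\models\AD^++\AD_\R+\DC$.

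\item Let $p\in N$ be a set of ordinals coding both $(A_{f_n}:n<\omega)$ and a tree whose projection has Wadge rank greater than $\beta$. Let $\eta$ be given by Lemma \ref{eta}. Then $\eta>\beta\geq\theta_0$, so $\eta=\theta_{\alpha+1}$ for some $\alpha$.

\item The model $\HOD^N_p$ contains $\hh$ and $(A_{f_n}:n<\omega)$, and $\eta$ is Mahlo in it. So it has arbitrarily large inaccessible $\gamma<\eta$ closed under the countably many partial functions $u\mapsto\pi(f_n)(u,\eta)$ from $\eta^{<\omega}$ to $\eta$. Each such $\gamma$ is inaccessible in $\hh$, and so it is $\eta$-closed.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{none}
Under either hypothesis of the Main Theorem, no pointclass is terminal in $\Mod$.
\end{proposition}
\begin{proof}
Under (a), no mouse pair of $\Mod$ has a superstrong cardinal, because such a cardinal is a Woodin limit of Woodin cardinals. So a terminal pointclass would contradict Theorem \ref{terminal}(a). Under (b), the hypotheses of Theorem \ref{terminal} hold by Theorem \ref{belowLSA}, and a terminal pointclass would contradict Theorem \ref{terminal}(b).
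\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\ps(\R)\cap\Mod$ is none of the $\De_\alpha$. We show by induction that $\De_\alpha$ is defined and contained in $\Mod$ for every ordinal $\alpha$. This is absurd, since the sequence is strictly increasing.

The case $\alpha=0$ is clear. Given $\De_\alpha\subsetneq\ps(\R)\cap\Mod$, Proposition \ref{none} shows that there is a least $\kappa$ with $\Op(\De_\alpha,\kappa)\neq\De_\alpha$, and that $\kappa<\Theta^\Mod$. By Corollary \ref{inside}, $\De_{\alpha+1}$ is defined and contained in $\Mod$. At a limit stage, the union of the earlier pointclasses is a Wadge initial segment of $\ps(\R)\cap\Mod$, so it belongs to $\Mod$. Its constructible closure is an inner model of $\Mod$, and therefore satisfies $\AD^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chang}]
Let $\Gamma:=\ps(\R)\cap\CM^+$. The model $\CM^+$ is closed under countable sequences. Each nonempty $S\in\CM^+$ is there a surjective image of some $\alpha^\omega$, so $\mu_S\cap\CM^+\in\CM^+$. Hence $N(\Gamma,\kappa)\subseteq\CM^+$ for all $\kappa$, and $\Gamma$ is terminal in $\Mod$. By Proposition \ref{none}, both hypotheses of the Main Theorem fail for $\Mod$.
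\end{proof}

\end{document}
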